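\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\mc}{\mathcal}
\newcommand{\bC}{\mathbf C}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\cUnif}{\mathrm{cUnif}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\htt}{ht}

\title[Uniformization on trees: antichains and diamonds]{Ladder system uniformization on trees:\\ antichains and diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E50}
\keywords{ladder system, uniformization, stationary antichain, Suslin tree, Kurepa tree, diamond}

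\begin{document}

\begin{abstract}
D. T. Soukup proved from $2^{\aleph_0}<2^{\aleph_1}$ that an $\aleph_1$-tree on which all monochromatic colourings of a ladder system can be uniformized has an uncountable antichain. We show that it has a stationary antichain, and under $\diamondsuit^*$ an antichain meeting club many levels. These results are sharp. It is consistent with GCH that all colourings of all ladder systems can be uniformized on an Aronszajn tree which has no club antichain and in which every subtree contains a Suslin tree. For the monochromatic colourings of one ladder system, this is consistent with $\diamondsuit$. We also show that $\diamondsuit^+$ cannot be replaced by $\diamondsuit^*$ in Soukup's construction of trees with the uniformization property, and we solve his problem on Kurepa trees.
\end{abstract}
\maketitle

\section{Introduction}

Fix a ladder system $\bC=(C_\alpha)_{\alpha\in\lim\omg}$, so each $C_\alpha$ has order type $\oo$ and is cofinal in $\alpha$. An \emph{$n$-colouring} $\mathbf f$ of $\bC$ consists of maps $f_\alpha:C_\alpha\to n$. It is \emph{monochromatic} if all these maps are constant, and then we identify it with the function $g:\lim\omg\to n$ listing their values. A \emph{subtree} of a tree $T$ of height $\omg$ is a nonempty downward closed $S\subseteq T$ in which every node has extensions on all higher levels. We study the following notion of J. Moore.

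\begin{dfn}[\cite{Mo}]
A \emph{$T$-uniformization} of $\mathbf f$ is a function $\varphi:S\to\oo$, where $S$ is a subtree of $T$, such that whenever $s\in S$ has limit height $\alpha$, the equality $\varphi(s\uhr\xi)=f_\alpha(\xi)$ holds for all but finitely many $\xi\in C_\alpha$.
\end{dfn}

As in \cite{So}, $\Unif_n(T,\bC)$ says that all $n$-colourings of $\bC$ have $T$-uniformizations, and $\cUnif_n(T,\bC)$ says this of the monochromatic ones.

Devlin and Shelah \cite{DS} showed that $\cUnif_2(\omg,\bC)$ fails if $2^{\aleph_0}<2^{\aleph_1}$. Nevertheless, Moore \cite{Mo} found a model of CH in which $\Unif_\oo(T,\bC)$ holds for all Aronszajn trees $T$ and all $\bC$. Soukup obtained a restricted version of this in a model with a Suslin tree \cite{So2}, and then proved the following.

\begin{enumerate}[(I)]
\item If $2^{\aleph_0}<2^{\aleph_1}$, then every $\aleph_1$-tree satisfying $\cUnif_2(T,\bC)$ has an uncountable antichain \cite[Theorem 2.3]{So}.
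\item If $\diamondsuit^+$ holds, then for each $\bC$ some Aronszajn tree satisfies $\cUnif_\oo(T,\bC)$ \cite[Theorems 6.1 and 6.2]{So}.
\item The conclusion of (II) does not follow from $\diamondsuit$ \cite[Theorem 3.6]{So}.
\end{enumerate}

Call an antichain \emph{stationary} if the set of heights of its elements is stationary, and a \emph{club antichain} if this set contains a club. Soukup observed that his construction produces club antichains \cite[Section 7]{So}. He asked whether, under CH, $\cUnif_\oo(T,\bC)$ requires at least a stationary antichain \cite[Problem 8.2]{So}.

\subsubsection*{Antichains from uniformizations}
In Section \ref{sec:anti}, we answer this question and show that the club antichains in (II) cannot be avoided. We need no assumption on the size of the levels.

\begin{mthm}\label{A}
Let $T$ be a tree of height $\omg$ such that $\cUnif_2(T,\bC)$ holds for some $\bC$.
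\begin{enumerate}
\item If $2^{\aleph_0}<2^{\aleph_1}$, then $T$ has a stationary antichain.
\item If $\diamondsuit^*$ holds, then $T$ has a club antichain.
\end{enumerate}
\end{mthm}

In Section \ref{sec:star}, we strengthen (III) from $\diamondsuit$ to $\diamondsuit^*$.

\begin{mthm}\label{B}
It is consistent with $\mathrm{GCH}+\diamondsuit^*$ that $\cUnif_2(T,\bC)$ fails for all $\aleph_1$-trees $T$ and all $\bC$.
\end{mthm}

\subsubsection*{Uniformizations without club antichains}
Most of our work, in Sections \ref{sec:poset} and \ref{sec:model}, goes into the sharpness of Theorem \ref{A}. Even the strongest form of uniformization yields neither a club antichain nor a special subtree under GCH, and $\diamondsuit$ does not suffice in part (2).

\begin{mthm}\label{C}
Each of the following is consistent with GCH.
\begin{enumerate}
\item There is an Aronszajn tree $T$ such that $\Unif_\oo(T,\bC)$ holds for all $\bC$, $T$ has no club antichain, and every subtree of $T$ contains a Suslin subtree.
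\item $\diamondsuit$ holds, and there is an Aronszajn tree $T$ such that $\cUnif_\oo(T,\bC)$ holds for some $\bC$, $T$ has no club antichain, and every subtree of $T$ contains a Suslin subtree.
\end{enumerate}
\end{mthm}

Both restrictions in (2), to monochromatic colourings and to some $\bC$, are necessary by \cite[Theorems 3.2 and 3.4]{So}. The same construction answers \cite[Problem 8.1]{So}.

\begin{mthm}\label{D}
It is consistent with GCH that some Kurepa tree $T$ satisfies $\Unif_\oo(T,\bC)$ for all $\bC$, while $\cUnif_2(A,\bC)$ fails for all Aronszajn subtrees $A$ of $T$ and all $\bC$.
\end{mthm}

All consistency results are relative to ZFC.

\subsection*{Notations and terminology}
An $\aleph_1$-tree has height $\omg$ and countable levels. It is \emph{pruned} if it is a subtree of itself. We write $t^\downarrow$ for the set of strict predecessors of $t$, and $\otimes$ for the levelwise product. The \emph{cone} $T[s]$ consists of the nodes comparable with $s$. The \emph{boundary} of a subtree $S\subseteq T$ is the antichain
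$$\partial S=\{t\in T\setminus S:t^\downarrow\subseteq S\}.$$
For a partial function $\varphi$ on $T$, we abbreviate $\varphi\uhr T_{<\alpha}$ to $\varphi\uhr\alpha$. The principle $\diamondsuit^*$ provides countable sets $W_\alpha$ such that each $X\subseteq\omg$ satisfies $X\cap\alpha\in W_\alpha$ for club many $\alpha$.

A \emph{model} $M$ is a countable elementary submodel of a large $\mc H(\theta)$ which contains the objects under discussion. We put $\delta_M=M\cap\omg$. The next two facts are standard.

\begin{fact}\label{f:tree}
Let $R$ be an $\aleph_1$-tree.
\begin{enumerate}
\item Every uncountable downward closed subset of $R$ contains a subtree. If $R$ is pruned and Suslin, it contains a cone.
\item If $R$ is Suslin and $D\in M$ is dense in $R$, then each node of height $\delta_M$ has a predecessor in $D$.
\item If $R$ is pruned, all nodes have incomparable extensions, and every dense open set contains a level, then $R$ is Suslin.
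\end{enumerate}
\end{fact}

In forcing, $q\le p$ means that $q$ is stronger. An \emph{$M$-generic filter for $P$} is a filter on $M\cap P$ meeting all dense sets in $M$. Its lower bounds, if there are any, are $(M,P)$-generic conditions. All iterations have countable support. For a filter $H$ we write $H\uhr i=\{p\uhr i:p\in H\}$.

\begin{fact}\label{f:fusion}
Let $P_j\in M$ be an iteration, and let $(O_n)_{n<\oo}$ list its dense open subsets in $M$.
\begin{enumerate}
\item If $i\in M\cap j$, $H$ is $M$-generic for $P_i$, $p\in M\cap P_j$ and $p\uhr i\in H$, then for each $n$ there is $p'\le p$ in $M\cap O_n$ with $p'\uhr i\in H$.
\item Let $i_0\le i_1\le\dots$ be in $M\cap j$, and let $H_n$ be $M$-generic for $P_{i_n}$ with $H_{n+1}\uhr i_n=H_n$. If $p_0\ge p_1\ge\dots$ are in $M\cap P_j$, $p_n\uhr i_n\in H_n$ and $p_{n+1}\in O_n$, then the $p_n$ generate an $M$-generic filter $H$ with $H\uhr i_n=H_n$ for all $n$.
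\end{enumerate}
\end{fact}

\section{Non-uniformization results for trees with small antichains}\label{sec:anti}

We first reduce Theorem \ref{A} to $\aleph_1$-trees. Replace $T$ by the union of its subtrees, which does not affect uniformizations. If this union is empty, no colouring has a uniformization. If some level $T_\eta$ is now uncountable, choose distinct nodes $u_\alpha\in T_\eta$ for $\eta<\alpha<\omg$ and extend $u_\alpha$ to level $\alpha$. This gives a club antichain. So in this section we may assume that $T_\alpha\subseteq\{\alpha\}\times\oo$ for all $\alpha$.

We use a tree version of the prediction function of \cite{DS}. For a limit $\alpha$ and a partial map $\psi$ from $T_{<\alpha}$ to $\oo$, let $F_\alpha(\psi)=1$ if there is $t\in T_\alpha$ with $t^\downarrow\subseteq\dom\psi$ such that $\psi(t\uhr\xi)=1$ for almost all $\xi\in C_\alpha$. Otherwise let $F_\alpha(\psi)=0$.

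\begin{lemma}\label{l:predict}
If $\varphi:S\to\oo$ uniformizes $g:\lim\omg\to2$ and $\partial S$ misses the limit level $T_\alpha$, then $F_\alpha(\varphi\uhr\alpha)=g(\alpha)$.
\end{lemma}
\begin{proof}
The nodes $t\in T_\alpha$ with $t^\downarrow\subseteq S$ form the nonempty set $S_\alpha$. For each of them, $\varphi(t\uhr\xi)=g(\alpha)$ for almost all $\xi\in C_\alpha$.
\end{proof}

The following is a simultaneous version of Theorem \ref{A}(1).

\begin{thm}\label{t:wd}
Assume $2^{\aleph_0}<2^{\aleph_1}$. For $r\in2^\oo$, let $T^r$ be a tree of height $\omg$ without stationary antichains and let $\bC^r$ be a ladder system. Then there is one $g:\lim\omg\to2$ which, for every $r$, has no $T^r$-uniformization as a colouring of $\bC^r$.
\end{thm}
\begin{proof}
By \cite{DS}, for every $F:2^{<\omg}\to2$ there is $g$ such that each $x\in2^{\omg}$ satisfies $F(x\uhr\alpha)\ne g(\alpha)$ for stationarily many $\alpha$. Code the pairs $(r,\varphi)$, where $\varphi$ is a partial map from $\omg\times\oo$ to $\oo$, by elements $x\in 2^{\omg}$, so that $x\uhr\alpha$ codes $(r,\varphi\uhr\alpha)$ for club many $\alpha$. Let $F$ send a code of length $\alpha$ for $(r,\psi)$ to $F_\alpha(\psi)$, computed for $T^r$ and $\bC^r$, and take the corresponding $g$. If $\varphi:S\to\oo$ were a $T^r$-uniformization of $g$, then $\partial S$ would be stationary by Lemma \ref{l:predict}.
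\end{proof}

The restriction of a uniformization to a subtree is again a uniformization, so we get the following.

\begin{cor}\label{c:base}
Assume $2^{\aleph_0}<2^{\aleph_1}$. Let $\mc R$ be a family of at most $2^{\aleph_0}$ subtrees of $T$, none of which has a stationary antichain. If every subtree of $T$ has a common subtree with a member of $\mc R$, then $\cUnif_2(T,\bC)$ fails for all $\bC$.
\end{cor}

By Theorem \ref{C}, the bound $2^{\aleph_0}$ cannot be raised to its successor, even if all members of $\mc R$ are Suslin.

To obtain a club antichain, we use infinitely many colourings and merge the boundaries.

\begin{proof}[Proof of Theorem \ref{A}(2)]
By $\diamondsuit^*$ and coding, there are countable sets $W_\alpha$ as follows. Each $w\in W_\alpha$ is a sequence of partial maps from $T_{<\alpha}$ to $\oo$, indexed by an infinite subset of $\oo$. Moreover, if $I\subseteq\oo$ is infinite and $(\varphi_n)_{n\in I}$ are partial maps from $T$ to $\oo$, then $(\varphi_n\uhr\alpha)_{n\in I}\in W_\alpha$ for club many $\alpha$.

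We define $g_n:\lim\omg\to 2$ for $n<\oo$. Given $\alpha$, choose distinct numbers $n(w)\in\dom w$ for $w\in W_\alpha$ and put
$$g_{n(w)}(\alpha)=1-F_\alpha(w_{n(w)}).$$
The remaining values are $0$. Lemma \ref{l:predict} gives:
\begin{quote}
$(*)$ If $I$ is infinite and $\varphi_n:S^n\to\oo$ uniformizes $g_n$ for each $n\in I$, then $\bigcup_{n\in I}\partial S^n$ meets club many levels.
\end{quote}

Choose a uniformization $\varphi_n:S^n\to\oo$ of each $g_n$. The sizes of the levels of a subtree are nondecreasing. So either all high enough levels of $S^n$ are infinite, or the sizes are eventually constant and finite. In the latter case $S^n$ has an uncountable branch.

Suppose that the set $I$ of those $n$ for which $S^n$ has such a branch is infinite. For $n\in I$, copy the values of $\varphi_n$ along the branch to the levels of $S^0$. This gives uniformizations with the common domain $S^0$, so $\partial S^0$ is a club antichain by $(*)$.

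Otherwise, there are an infinite $I$ and $\eta<\omg$ such that $S^n_\eta$ is infinite for all $n\in I$. Choose distinct $s_n\in S^n_\eta$ and restrict $\varphi_n$ to $S^n[s_n]$. Every node of $\partial(S^n[s_n])$ of height greater than $\eta$ extends $s_n$. Hence all these nodes, for $n\in I$, form one antichain. It is a club antichain by $(*)$.
\end{proof}

\section{Non-uniformization in a model of $\diamondsuit^*$}\label{sec:star}

We prove Theorem \ref{B} by forcing $\diamondsuit^*$ in the familiar way, shooting clubs through the sets of correct guesses. The main point is that each new subtree of an $\aleph_1$-tree contains an old one. This property is known for countably closed forcing \cite{Ba}, and it is preserved in iterations of proper forcing (see \cite[Section 2]{MT}). We give a direct argument because our iterands need not be proper.

Assume GCH and let $(A_\delta)_{\delta<\omg}$ be a $\diamondsuit$-sequence for subsets of $\omg\times\omg$. Fix countable $N_\delta\prec\mc H(\omg)$ with $\delta,A_\delta\in N_\delta$. Note that $N_\delta$ is transitive.

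Define an iteration $(P_i,\dot Q_i)_{i<\oo_2}$ as follows. At stage $i$ we are given a name $\dot X_i$ for a subset of $\omg$. The poset $\dot Q_i$ consists of the closed bounded $c\subseteq\omg$ such that $\dot X_i\cap\gamma\in N_\gamma$ for all limit ordinals $\gamma\in c$, ordered by end extension. Let $E_i$ be the generic club.

Write $\pi_M:M\to\bar M$ for the transitive collapse. Call a model $M$ \emph{guessed} if $\bar M\in N_{\delta_M}$. In this case, call an $M$-generic filter $H$ \emph{known} if $\pi_M[H]\in N_{\delta_M}$. Restrictions of known filters to stages in $M$ are known.

\begin{lemma}\label{l:guess}
Every $x\in\mc H(\theta)$ belongs to a guessed model. If $M$ is guessed, $i\le j$ are in $M$, $H$ is known for $P_i$, and $p\in M\cap P_j$ satisfies $p\uhr i\in H$, then there is a known $H'$ for $P_j$ with $p\in H'$ and $H'\uhr i=H$.
\end{lemma}
\begin{proof}
Take a continuous $\in$-chain $(M_\alpha)_{\alpha<\omg}$ of models containing $x$, and a bijection $e$ from $\omg$ onto its union. For some $\delta$ we have $e[\delta]=M_\delta$, $M_\delta\cap\omg=\delta$ and $A_\delta=\{(\xi,\eta)\in\delta^2:e(\xi)\in e(\eta)\}$. Then $M_\delta$ is guessed.

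By Fact \ref{f:fusion}, there is an $M$-generic $H'$ with $p\in H'$ and $H'\uhr i=H$. The existence of the collapse of such a filter is a statement in $\mc H(\omg)$ with parameters in $N_{\delta_M}$, so it has a witness there.
\end{proof}

\begin{lemma}\label{l:bound}
Let $M$ be guessed, $\delta=\delta_M$, and let $i<j$ be in $M$. Suppose that $H$ is $M$-generic for $P_j$ and that $H\uhr l$ is known for all $l\in M\cap j$. Then for every lower bound $a$ of $H\uhr i$ there is a lower bound $q$ of $H$ with $q\uhr i=a$. We can make $q$ decide ``$\delta+1\in\dot E_i$'' in either way.
\end{lemma}
\begin{proof}
For $l\in M\cap[i,j)$, let $q(l)$ name $\bigcup_{p\in H}p(l)\cup\{\delta\}$. The other coordinates from $i$ on are trivial. We check by induction on $l$ that $q\uhr l$ is a condition below $p\uhr l$ for all $p\in H$. Only the step from $l\in M$ to $l+1$ needs attention.

Since $q\uhr l$ bounds $H\uhr l$, it is $(M,P_l)$-generic. So it forces that the sets $p(l)$, for $p\in H$, are bounded in $\delta$ and form a chain under end extension. Their union is cofinal in $\delta$ because $H$ is generic. Also, $q\uhr l$ forces
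$$\dot X_l\cap\delta=\{\xi<\delta:\text{some member of }H\uhr l\text{ forces }\xi\in\dot X_l\}.$$
This set is computed from $\bar M$ and $\pi_M[H\uhr l]$, so it belongs to $N_\delta$. Thus $q(l)$ is forced to be a condition. The induction is unchanged if we append $\delta+1$ or $\delta+2$ to $q(i)$.
\end{proof}

By these lemmas, every condition belongs to an $M$-generic filter with a lower bound, where $M$ may contain any given name. So no $P_j$ adds countable sequences of ordinals. Consequently $H\uhr l$ decides each $p(l)$ in the last proof, and the conditions whose coordinates are check names are dense. By CH, there are only $\aleph_1$ of these in $P_j$ for $j<\oo_2$, and the $\Delta$-system lemma shows that $P_{\oo_2}$ is $\aleph_2$-cc.

We can therefore arrange that every subset of $\omg$ in the final extension $V[G]$ is some $X_i$. Then $V[G]$ satisfies GCH, and $(N_\delta)_{\delta<\omg}$ witnesses $\diamondsuit^*$. Below, we again assume that $T_\xi\subseteq\{\xi\}\times\oo$.

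\begin{lemma}\label{l:old}
Let $i\le j\le\oo_2$ and let $T\in V[G_i]$ be an $\aleph_1$-tree. Every subtree of $T$ in $V[G_j]$ contains a subtree from $V[G_i]$.
\end{lemma}
\begin{proof}
We use induction on $j>i$. Suppose that $p_0\in P_j$ forces $\dot S$ to be a counterexample. By induction, $p_0$ forces that $\dot S$ contains no subtree from $V[G_l]$ for any $l<j$.

Take a guessed model $M$ and let $\delta=\delta_M$. Choose $i=i_0\le i_1\le\dots$ cofinal in $M\cap j$; the sequence is eventually constant if $j$ is a successor. Take a known $H_0$ for $P_i$ containing $p_0\uhr i$, and a lower bound $a$ of $H_0$ which decides the tree $T_{\le\delta}$. List the decided level $T_\delta$ as $(t_n)_{n<\oo}$.

We construct conditions $p_n$ and known filters $H_n$ as in Fact \ref{f:fusion}(2). Given $p_n$ and $H_n$, let $\dot Y$ be the $P_{i_n}$-name for the set of nodes which $p_n$ forces into $\dot S$ in the quotient $P_j/\dot G_{i_n}$. This set is downward closed, so $p_n\uhr i_n$ forces it to be countable by Fact \ref{f:tree}(1). Hence some $b\le p_n\uhr i_n$ in $H_n$ forces $\dot Y$ to miss a particular level $\xi<\delta$.

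The node $s=t_n\uhr\xi$ belongs to $M$, and the set
$$\{p'\uhr i_n:p'\le p_n\text{ and }p'\Vdash s\notin\dot S\}$$
is dense below $b$. So it meets $H_n$. Using Fact \ref{f:fusion}(1), we find $p_{n+1}\le p_n$ in $M\cap O_n$ which forces $s\notin\dot S$ and satisfies $p_{n+1}\uhr i_n\in H_n$. Lemma \ref{l:guess} provides $H_{n+1}$.

The filter generated by the $p_n$ need not be known, but its restrictions to all $l\in M\cap j$ are. By Lemma \ref{l:bound}, it has a lower bound $q$ with $q\uhr i=a$. Now $q$ forces $\dot S_\delta=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Any $\aleph_1$-tree $T$ and ladder system $\bC$ in $V[G]$ lie in some $V[G_i]$ with $i<\oo_2$. Define $g:\lim\omg\to2$ by $g(\delta)=1$ if and only if $\delta+1\in E_i$. Suppose that $p$ forces $\dot\varphi:\dot S\to\oo$ to uniformize $g$. By Lemma \ref{l:old}, we may assume that $\dot S$ is a $P_i$-name for a subtree.

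Take a guessed model $M$, let $\delta=\delta_M$, and let $H$ be a known filter for $P_{\oo_2}$ containing $p$. Then $H$ decides $\dot\varphi\uhr\delta$ to be some $\psi$. Choose a lower bound $a$ of $H\uhr i$ which decides $T_{\le\delta}$, $C_\delta$ and a node $t\in\dot S_\delta$. For some $k<2$, it is false that $\psi(t\uhr\xi)=k$ for almost all $\xi\in C_\delta$. By Lemma \ref{l:bound}, some lower bound $q$ of $H$ with $q\uhr i=a$ forces $g(\delta)=k$. So $q$ forces that $\dot\varphi$ fails to uniformize $g$ at $t$.
\end{proof}

\section{Forcing uniformizations on free Suslin trees}\label{sec:poset}

In this section, $U\subseteq\oo^{<\omg}$ is a pruned Suslin tree which is \emph{free}. This means that all its \emph{derived trees} $U[s_1]\otimes\dots\otimes U[s_m]$, where $m\ge1$ and the $s_l$ are pairwise incomparable, are Suslin. A pruned $\aleph_1$-tree $Z$ is \emph{independent of $U$} if $Y\otimes Z$ is Suslin for all derived trees $Y$. For example, $Z=\omg$ is independent of $U$.

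Fix an $\oo$-colouring $\mathbf f$ of a ladder system $\bC$. A condition in $Q=Q(U,\mathbf f)$ is a function $p:X_p\to\oo$ such that, for some $\alpha_p<\omg$,
\begin{itemize}
\item $X_p\subseteq U_{\le\alpha_p}$ is nonempty and downward closed, and each of its nodes has an extension in $X_p$ of height $\alpha_p$;
\item if $s\in X_p$ has limit height $\alpha$, then $p(s\uhr\xi)=f_\alpha(\xi)$ for almost all $\xi\in C_\alpha$.
\end{itemize}
We let $q\le p$ if $q\uhr(\alpha_p+1)=p$. Let $\varphi:S\to\oo$ be the union of the generic filter. The \emph{pieces} of $U$ are $S$ and the cones $U[s]$ for $s\in U\setminus S$.

This is essentially the poset of \cite{Mo} without side conditions, whose role is taken over by freeness. For a similar use of freeness see \cite{KS}. The idea of reserving branches for each of countably many possible colourings of a ladder comes from \cite{Mo,So2,So}.

Recall that a poset is \emph{$\rho$-proper} if, for every continuous chain of models $(M_\nu)_{\nu\le\rho}$ with $(M_\mu)_{\mu\le\nu}\in M_{\nu+1}$ for $\nu<\rho$, each condition in $M_0$ has an extension which is generic for all $M_\nu$.

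\begin{thm}\label{t:Q}
$Q$ is $\rho$-proper for all $\rho<\omg$ and adds no reals. It forces that $\varphi$ is a $U$-uniformization of $\mathbf f$. If $Z$ is independent of $U$, then $Q$ forces that $R\otimes Z$ is Suslin for every piece $R$.
\end{thm}

A node $t\in U$ of height at least $\alpha_p$ is \emph{alive} in $p$ if $t\uhr\alpha_p\in X_p$. A set is alive if all its members are. For a partial map $d$ from $U$ to $\oo$, write $q\le_d p$ if $q\le p$ and $q$ agrees with $d$ on $(X_q\setminus X_p)\cap\dom d$.

\begin{lemma}\label{l:ext}
If $p\in Q$, $\alpha_p\le\beta<\omg$ and $d$ is finite, then there is $q\le_d p$ with $\alpha_q=\beta$ such that $X_q$ contains all nodes of height at most $\beta$ which are alive in $p$.
\end{lemma}
\begin{proof}
The countably many ladders $C_\alpha$ with $\alpha_p<\alpha\le\beta$ have pairwise disjoint tails. Give a new node of height $\xi$ the colour $f_\alpha(\xi)$ if $\xi$ lies in the tail of $C_\alpha$, and the colour $0$ if it lies in no tail. Then make the finitely many changes required by $d$.
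\end{proof}

It follows that $S$ is a subtree in which all nodes have incomparable extensions, and that $\varphi$ uniformizes $\mathbf f$.

A \emph{task} for $p$ is a triple $(\dot R,Z,\dot D)$ of the following kind. First, $\dot R$ is either $\dot S$ or a cone $U[s]$ with $\htt(s)\le\alpha_p$ and $s\notin X_p$. Second, $Z$ is independent of $U$. Third, $\dot D$ names a dense open subset of $\dot R\otimes Z$. When no task is specified, we use $(\dot S,\omg,\dot S\otimes\omg)$.

In the next two lemmas, $M$ is a model, $\delta=\delta_M$, $p\in M\cap Q$, $(\dot R,Z,\dot D)\in M$ is a task for $p$, and $\sigma\subseteq U_\delta$ is finite and alive in $p$.

\begin{lemma}\label{l:step}
Let $O\in M$ be dense open in $Q$, and let $d$ be a partial map from $U$ to $\oo$ with $d\uhr\xi$ finite for all $\xi<\delta$. Let $z\in Z_\delta$. Let $t\in\sigma$ if $\dot R=\dot S$, and $t\in U[s]_\delta$ if $\dot R=U[s]$. Then there is $q\le_d p$ in $M\cap O$ in which $\sigma$ is alive and which forces $(t,z)\uhr\alpha_q\in\dot D$.
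\end{lemma}
\begin{proof}
Choose $\eta<\delta$ such that the nodes of $\sigma\cup\{t\}$ have distinct restrictions to $\eta$. Take a countable $N\prec\mc H(\chi)$ with $N\in M$, for a large enough $\chi<\theta$, containing $U,Q,p,O,\eta$ and the task. Let $\gamma=N\cap\omg<\delta$. As $d\uhr\gamma$ is finite, it belongs to $N$. By Lemma \ref{l:ext}, there is $p'\le_d p$ in $N$ in which $\sigma$ is alive, with $\alpha_{p'}$ above $\eta$ and above the heights of all nodes in $\dom(d\uhr\gamma)$. Now every $q\le p'$ in $N$ satisfies $q\le_d p$.

Consider the derived tree $Y=\bigotimes_{v\in\sigma\cup\{t\}}U[v\uhr\alpha_{p'}]\in N$. We write $y_v$ for the coordinate of $y\in Y$ corresponding to $v$. Let $D'\in N$ be the set of $(y,w)\in Y\otimes Z$ for which there is $q\le p'$ in $O$ such that
$$\alpha_q=\htt(y),\qquad y_v\in X_q\text{ for all }v\in\sigma,\qquad q\Vdash(y_t,w)\in\dot D.$$

We claim that $D'$ is dense. Let $(y,w)$ have height at least $\alpha_{p'}$. By Lemma \ref{l:ext}, some $q_0\le p'$ has $y_v$ in its domain for all $v\in\sigma$. In both cases, $q_0$ forces $y_t\in\dot R$. So there are $q\le q_0$ in $O$ and $(u,w')\ge(y_t,w)$ of height at most $\alpha_q$ such that $q\Vdash(u,w')\in\dot D$. If $\dot R=\dot S$, then $u\in X_q$. Replace $y_t$ by $u$ and $w$ by $w'$. Then extend all coordinates to level $\alpha_q$, keeping those indexed by $\sigma$ inside $X_q$. The result lies in $D'$.

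Since $Y\otimes Z$ is Suslin, Fact \ref{f:tree}(2) shows that the tuple formed by $\sigma\cup\{t\}$ and $z$ has a predecessor in $D'$ below level $\gamma$. A witness $q\in N$ for this predecessor is as required.
\end{proof}

A \emph{coloured ladder} on $\delta$ is a map into $\oo$ whose domain is a cofinal subset of $\delta$ of type $\oo$.

\begin{lemma}\label{l:main}
Let $d$ be finite and let $\mc F$ be a nonempty countable set of coloured ladders on $\delta$. There is a $\le_d$-decreasing sequence $(p_n)_{n<\oo}$ of conditions in $M$, with $p_0=p$, which generates an $M$-generic filter and has the following properties. Put $\psi=\bigcup_np_n$ and $\Sigma=\{t\in U_\delta:t^\downarrow\subseteq\dom\psi\}$. Then $\sigma\subseteq\Sigma$, and $\Sigma$ has a partition $(\Sigma_f)_{f\in\mc F}$ such that
\begin{enumerate}[(a)]
\item for each $f\in\mc F$, every node of $\dom\psi$ lies below a member of $\Sigma_f$;
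\item if $t\in\Sigma_f$, then $\psi(t\uhr\xi)=f(\xi)$ for almost all $\xi\in\dom f$;
\item for all $z\in Z_\delta$, and all $t\in\Sigma$ (if $\dot R=\dot S$) or $t\in U[s]_\delta$ (if $\dot R=U[s]$), some $p_n$ forces a predecessor of $(t,z)$ into $\dot D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along with $p_n$ we build a finite list $\sigma_n$ of nodes of $U_\delta$ which are alive in $p_n$. Each listed node has a label in $\mc F$. Start with $\sigma_0=\sigma$, labelled arbitrarily, and fix an enumeration of $U_\delta$.

At step $n$, first append the $n$th node of $U_\delta$, with any label, if it is alive in $p_n$ and not yet listed. Next, a bookkeeping gives a pair $(u,f)\in X_{p_n}\times\mc F$. Append a new node above $u$ which is alive in $p_n$, and label it $f$. There are infinitely many candidates, because each node of $U_{<\delta}$ has incomparable extensions in $U_{<\delta}$. This defines $\sigma_{n+1}$.

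Extend $d$ to $d_n$ by assigning $f(\xi)$ to $t\uhr\xi$ whenever $t\in\sigma_{n+1}$ has label $f$ and $\xi\in\dom f$. In a conflict, $d$ has priority, and after that the node listed earliest. Obtain $p_{n+1}$ from Lemma \ref{l:step}, applied to $p_n$, $\sigma_{n+1}$, $d_n$, the $n$th dense open set in $M$, and an admissible pair $(t,z)$ given by the bookkeeping. We arrange that all pairs $(u,f)$ and $(t,z)$ which become available are eventually treated.

Listed nodes stay alive, and every node of $\Sigma$ was alive when its turn came. So $\Sigma=\bigcup_n\sigma_n$. Let $\Sigma_f$ consist of the nodes labelled $f$. Then (a) and (c) hold by the bookkeeping. A node $t\in\Sigma$ splits below $\delta$ from the finitely many nodes listed before it, so it loses only finitely many conflicts. This gives (b).
\end{proof}

If $f_\delta\in\mc F$, then any extension of $\psi$ to $\dom\psi\cup\Sigma_{f_\delta}$ is a lower bound of the $p_n$. For $\mc F=\{f_\delta\}$ we obtain the following.

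\begin{cor}\label{c:close}
Every $p\in M\cap Q$ has an extension which bounds an $M$-generic filter and forces $\partial\dot S\cap U_{\delta_M}=\emptyset$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t:Q}]
By Corollary \ref{c:close}, $Q$ is proper and adds no reals. For any task in $M$, the lower bound just constructed forces that $\dot D$ contains level $\delta$ of $\dot R\otimes Z$. So Fact \ref{f:tree}(3) gives the claim about pieces.

For $\rho$-properness, we prove the following by induction on $\rho$. Let $(M_\nu)_{\nu\le\rho}$ be a chain as in the definition, and put $\delta_\nu=\delta_{M_\nu}$. Let $p\in M_0$, let $\sigma\subseteq U_{\delta_\rho}$ be finite and alive in $p$, and let $d$ be finite. Then some $q\le_d p$ is generic for all $M_\nu$ and satisfies $\alpha_q=\delta_\rho$ and $\sigma\subseteq X_q$.

The case $\rho=0$ follows from Lemma \ref{l:main}. If $\rho=\nu+1$, apply the induction hypothesis inside $M_\rho$ to $\sigma\uhr\delta_\nu$ and $d\uhr(\delta_\nu+1)$, and then apply Lemma \ref{l:main} to $M_\rho$.

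If $\rho$ is a limit, take $\rho_0<\rho_1<\dots$ cofinal in $\rho$ and put $\rho_{-1}=-1$. Repeat the construction of Lemma \ref{l:main} with $\delta=\delta_\rho$ and $\mc F=\{f_\delta\}$, but obtain $p_{n+1}$ from the induction hypothesis instead of Lemma \ref{l:step}. Namely, apply it inside $M_{\rho_n+1}$ to the chain $(M_\nu)_{\rho_{n-1}<\nu\le\rho_n}$, the condition $p_n$, the set $\sigma_{n+1}\uhr\delta_{\rho_n}$ and the finite map $d_n\uhr(\delta_{\rho_n}+1)$. Properties (a) and (b) hold as before, so there is a lower bound $q\le_d p$ with top level $\Sigma\supseteq\sigma$. It is generic for all $M_\nu$ with $\nu<\rho$, and hence for their union $M_\rho$.
\end{proof}

\section{Uniformization without club antichains}\label{sec:model}

We now prove Theorems \ref{C} and \ref{D}. The plan is to prepare a tree with $\aleph_2$ mutually free Suslin subtrees, and to use a fresh one for each colouring. Let $B=\emptyset$ for Theorem \ref{C}, and let $B$ be the set of odd ordinals below $\oo_2$ for Theorem \ref{D}. Put $J=\oo_2\setminus B$.

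\subsection*{Preparing the tree}
We use a variant of the usual forcing for a Kurepa tree.

\begin{lemma}\label{l:prep}
It is consistent with GCH that there is a pruned $\aleph_1$-tree $T\subseteq\oo^{<\omg}$ with subtrees $(T^i)_{i<\oo_2}$ such that the following hold.
\begin{enumerate}
\item[(K1)] $T^{i_1}[s_1]\otimes\dots\otimes T^{i_m}[s_m]$ is Suslin whenever $m\ge1$, $i_l\in J$, $s_l\in T^{i_l}$, and $s_l,s_{l'}$ are incomparable for all $l\ne l'$ with $i_l=i_{l'}$.
\item[(K2)] Every $x\in\mc H(\theta)$ belongs to a model $M$ with $T_{\delta_M}\subseteq\bigcup_{i\in M\cap\oo_2}T^i$.
\item[(K3)] If $I\subseteq J$ has size $\aleph_2$ and $s\in\bigcap_{i\in I}T^i$, then $\bigcup_{i\in I}T^i[s]$ contains a cone of $T$.
\item[(K4)] The $T^i$ for $i\in B$ are distinct branches, and they cover $T$ if $B\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Force over a model of GCH with conditions $k=(\alpha,K,(K^i)_{i\in a_k})$ of the following form. Here $\alpha<\omg$, the set $a_k\subseteq\oo_2$ is countable, and $K^i\subseteq K\subseteq\oo^{\le\alpha}$ are nonempty, countable and downward closed. In each of these trees every node extends to level $\alpha$, and $K^i$ is a chain for $i\in B$. A stronger condition has more indices and end extends all the trees.

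This poset is countably closed: take unions and, if there is no top level, add one using a cofinal branch through each node of each tree. It has size $\aleph_2$ and is $\aleph_2$-cc by the $\Delta$-system lemma. So it preserves cardinals and GCH. Let $T$ and $T^i$ be the generic trees. Density gives (K4), and shows that the $T^i$ cover $T$ and that for $i\in J$ all nodes of $T^i$ have incomparable extensions in $T^i$.

For (K1) and (K2), take a model $M$ in the ground model and an $M$-generic filter containing a given condition. Let $\delta=\delta_M$. The filter determines $T_{<\delta}$ and the trees $T^i_{<\delta}$ for $i\in M\cap\oo_2$, which cover it. Suppose that $Y$ is a product as in (K1) with parameters in $M$, and $\dot D\in M$ names a dense open subset of $Y$. Then the filter decides $\dot D\cap Y_{<\delta}$ to be a dense subset of $Y_{<\delta}$.

For $i\in M\cap\oo_2$ and $n<\oo$, choose cofinal branches $b_{i,n}$ of $T^i_{<\delta}$ by meeting countably many dense sets in the finite support product of these trees. We ensure that the $b_{i,n}$ cover $T^i_{<\delta}$ for each $i$. We also ensure that any tuple of them with distinct indices $(i,n)$, which runs through some $Y_{<\delta}$, meets all the dense sets just described. Put $T^i_\delta=\{\bigcup b_{i,n}:n<\oo\}$ and let $T_\delta$ be the union of these sets. This defines a lower bound of the filter. It forces that each such $\dot D$ contains $Y_\delta$, and that $M[\dot G]$ is as in (K2). Now (K1) follows from Fact \ref{f:tree}(3).

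For (K3), suppose that $k$ forces $\dot I$ and $s$ to satisfy the hypothesis. For $\aleph_2$ many $i$, choose $k_i\le k$ of height at least $\htt(s)$, with $i\in a_{k_i}$, which forces $i\in\dot I$. By CH we may assume three things: the sets $a_{k_i}$ form a $\Delta$-system whose root $a$ contains none of these $i$; all $k_i$ have the same restriction $k^*\le k$ to the indices in $a$; and one node $u\ge s$ is on the top level of the $i$th tree of each $k_i$.

Let $k'\le k^*$ and let $t\ge u$ be in the main tree of $k'$. Pick $i$ with $a_{k_i}\cap a_{k'}=a$. Extend the trees of $k_i$ with indices outside $a$ up to the top of the main tree of $k'$, putting $t$ into the $i$th one. This is possible as $i\in J$. The result is a common extension of $k'$ and $k_i$. So $k^*$ forces $T[u]\subseteq\bigcup_{i\in\dot I}T^i[s]$.
\end{proof}

\subsection*{The iteration}
We use three known results on a countable support iteration $(P_i,\dot Q_i)_{i<j}$ of proper posets.

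\begin{enumerate}
\item[(P1)] Suppose that for all $i<j$, $P_i$ adds no reals and forces that $\dot Q_i$ adds no reals and is $\rho$-proper for all $\rho<\omg$. Suppose also that the following holds for all $i<j$.
\begin{quote}
$(\dagger)$ Let $M\in M'$ be models, let $H\in M'$ be an $M$-generic filter for $P_i$ with a lower bound, and let $\dot p\in M$ name a condition of $\dot Q_i$. Then there is a set of names from $M$ which is forced, by every $(M',P_i)$-generic lower bound of $H$, to give an $M[\dot G_i]$-generic filter that contains $\dot p$ and has a lower bound.
\end{quote}
Then $P_j$ adds no reals. This is Shelah's iteration theorem \cite[Chapters V and VIII]{Sh} in the formulation of \cite{ER}; see also \cite{EN}. Condition $(\dagger)$ implies that $\dot Q_i$ is $2$-complete for $P_i$ in the sense of these papers.
\item[(P2)] If $j$ is a limit and a tree is Suslin in $V[G_i]$ for all large enough $i<j$, then it is Suslin in $V[G_j]$ \cite{Mi}.
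\item[(P3)] If CH holds, $j=\oo_2$ and the iterands have size at most $\aleph_1$, then $P_j$ is $\aleph_2$-cc, and each $P_i$ with $i<j$ has a dense subset of size at most $\aleph_1$ \cite[Chapter III]{Sh}.
\end{enumerate}

From now on, $V$ is as in Lemma \ref{l:prep}. We iterate in length $\oo_2$. For $i\in J$, let $\dot Q_i=Q(T^i,\dot{\mathbf f}^i)$, where $\dot{\mathbf f}^i$ is any name for an $\oo$-colouring of a ladder system. For $i\in B$, the iterand is trivial. Write $\varphi^i:S^i\to\oo$ for the uniformization added at stage $i\in J$; it determines the pieces of $T^i$.

\begin{lemma}\label{l:iter}
For $j\le\oo_2$, the poset $P_j$ is proper and adds no reals. Moreover, $R\otimes Y$ is Suslin in $V[G_j]$ whenever
\begin{itemize}
\item $R$ is $\omg$ or a piece of some $T^i$ with $i\in J\cap j$,
\item $Y$ is $\omg$ or a product as in (K1) with all indices at least $j$,
\end{itemize}
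and $R,Y$ are not both $\omg$. In particular, $T^j$ is free in $V[G_j]$ for $j\in J$.
\end{lemma}
\begin{proof}
We use induction on $j$, starting from (K1). Suppose that the lemma holds at $j\in J$. Let $Z=R\otimes Y$, where $R,Y$ are as above, $Y$ does not use the index $j$, and both may be $\omg$. Then $Z$ is independent of $T^j$ in $V[G_j]$. By Theorem \ref{t:Q}, $R'\otimes Z$ is Suslin in $V[G_{j+1}]$ for every piece $R'$ of $T^j$. The case $R=\omg$ gives the required statement for the new pieces. Antichains of $Z$ lift to $S^j\otimes Z$, so $Z$ remains Suslin unless both its factors are $\omg$. Thus the lemma holds at $j+1$.

At a limit $j$ we apply (P1) and (P2). It remains to verify $(\dagger)$ for $i\in J\cap j$. Let $\delta=\delta_M$, and let $\mc F$ consist of the coloured ladders on $\delta$ which belong to $M'$. Take a generic $G_i$ containing a lower bound of $H$. In $V[G_i]$, apply Lemma \ref{l:main} to $M[G_i]$, the value of $\dot p$, and $\mc F$. The resulting objects $(p_n)$ and $(\Sigma_f)$ are hereditarily countable, so they lie in $V$.

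The filter $H$ decides every name in $M$ for a condition of $\dot Q_i$, as well as its membership in any dense set named in $M$. Hence every lower bound of $H$ forces that $(p_n)$ generates an $M[\dot G_i]$-generic filter containing $\dot p$. If the lower bound is $(M',P_i)$-generic, it also forces $\dot f^i_\delta\in M'[\dot G_i]\cap V=M'$. So it forces that $\dot f^i_\delta\in\mc F$, and therefore that $(p_n)$ has a lower bound.
\end{proof}

CH holds at all stages, so (P3) applies. The final extension $V[G]$ has the same cardinals as $V$ and satisfies GCH. Each of its subsets of $\omg$ appears at a stage below $\oo_2$.

\begin{lemma}\label{l:cover}
In $V[G]$, the tree $T$ has no club antichain. Every subtree of $T$ contains either a branch $T^i$ with $i\in B$, or a cone of a piece of some $T^i$ with $i\in J$.
\end{lemma}
\begin{proof}
Fix a condition $p$ and names for an antichain $A$, a club $E$ and a subtree $S$. Take a model $M$ as in (K2) containing them and the iteration, and let $\delta=\delta_M$.

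There is an $(M,P_{\oo_2})$-generic $q\le p$ which forces $\partial\dot S^i\cap T^i_\delta=\emptyset$ for all $i\in M\cap J$. To see this, follow the usual proof that properness is preserved \cite[Section 2]{Ab}. At limit steps, that proof takes unions of conditions which end extend one another. At a coordinate $i\in M$, it appends a name for an arbitrary $(M[G_i],Q_i)$-generic extension of a prescribed condition in $M[G_i]$. We always choose this extension by Corollary \ref{c:close}.

Assume that $q\in G$, so $\delta\in E$. Let $t\in T_\delta$ and choose $i\in M$ with $t\in T^i$. If $i\in J$ and $t\notin S^i$, then some $s<t$ is outside $S^i$, so $t$ belongs to the piece $T^i[s]$. In every case, $t$ belongs to a tree $R\in M[G]$ which is a piece or one of the branches from (K4).

By Lemma \ref{l:iter}, $A\cap R$ is countable. As it belongs to $M[G]$, it lies below level $\delta$, so $t\notin A$. Thus $A$ misses $T_\delta$. If we choose $t\in S_\delta$, the same reasoning shows that $S\cap R$ is uncountable. So it is the whole branch $R$, or it contains a cone of $R$ by Fact \ref{f:tree}(1).
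\end{proof}

\subsection*{The three models}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $B=\emptyset$ and choose the names so that every $\oo$-colouring of a ladder system in $V[G]$ is some $\mathbf f^i$. Then $\Unif_\oo(T,\bC)$ holds for all $\bC$. By Lemmas \ref{l:iter} and \ref{l:cover}, $T$ has no club antichain and each of its subtrees contains a Suslin subtree. In particular, $T$ has no uncountable branch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $B=\emptyset$, fix any ladder system $\bC\in V$, and let the $\mathbf f^i$ run through the monochromatic $\oo$-colourings of $\bC$ only. Everything except $\diamondsuit$ follows as before. Fix bijections $e_\delta:\oo\to\delta$ in $V$ for $\delta\in\lim\omg$. We show that the sets
$$A_\delta=\{e_\delta(n):n+1\in\varphi^0[S^0_\delta]\}$$
form a $\diamondsuit$-sequence.

Take a model $M$ containing a given condition, a name $\dot X$ for a subset of $\omg$, and a name $\dot E$ for a club. Let $\delta=\delta_M$, and let $\mc F$ be the set of constant maps from $C_\delta$ to $\oo$. An $M$-generic filter $H$ for $P_j$ decides $p(i)$ for all $p\in H$ and $i\in M\cap j$. Let $\psi_i$ be the union of the values decided at coordinate $i$. Call $H$ \emph{ready} if each $\psi_i$ admits sets $(\Sigma^i_f)_{f\in\mc F}$ as in Lemma \ref{l:main}(a),(b), with $U=T^i$.

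A ready filter has a lower bound $q$: for $i\in M\cap j$, let $q(i)$ name any extension of $\psi_i$ to the top level $\Sigma^i_f$, where $f$ is the value of $\dot f^i_\delta$. Indeed, by induction $q\uhr i$ bounds $H\uhr i$, and $\dot f^i_\delta$ is always forced to lie in $\mc F$.

We claim that if $i\le j$ are in $M$, $H$ is ready for $P_i$, and $p\in M\cap P_j$ satisfies $p\uhr i\in H$, then some ready $H'$ for $P_j$ contains $p$ and restricts to $H$. Use induction on $j\in M$. The limit case follows from Fact \ref{f:fusion}, with $(i_n)$ cofinal in $M\cap j$. In the successor case we may assume that $j=i+1$. Apply Lemma \ref{l:main} to $M[G_i]$, $p(i)$ and $\mc F$, for a generic $G_i$ containing a lower bound of $H$. As in Lemma \ref{l:iter}, the resulting sequence $(p_n)$ lies in $V$. Let $H'$ consist of those $r\in M\cap P_j$ for which $r\uhr i\in H$ and the value of $r(i)$ decided by $H$ is extended by some $p_n$. This proves the claim.

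So the given condition lies in a ready filter for $P_{\oo_2}$, which decides $\dot X\cap\delta$ to be some set $x$. The colouring $\mathbf f^0$ is in $V$. The set $\Sigma^0_{f^0_\delta}$ is infinite by (a), since all nodes of $\dom\psi_0$ have incomparable extensions there. We can therefore choose the top values of $q(0)$ so that $q\Vdash\dot A_\delta=x$. Then $q$ forces $\delta\in\dot E$ and $\dot X\cap\delta=\dot A_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $B$ be the set of odd ordinals below $\oo_2$, and treat all colourings of all ladder systems. In $V[G]$, the tree $T$ is Kurepa by (K4), and $\Unif_\oo(T,\bC)$ holds for all $\bC$. Let $A$ be an Aronszajn subtree of $T$, and fix $j<\oo_2$ with $A\in V[G_j]$.

We claim that $I=\{i\in J:A\cap T^i\text{ is uncountable}\}$ has size at most $\aleph_1$. For $i\in I\setminus j$, the tree $T^i$ is Suslin in $V[G_j]$, so $A$ contains one of its cones. Recall that $P_j$ has a dense subset of size at most $\aleph_1$. So if $|I|=\aleph_2$, there are $p\in G_j$ and $s\in T$ for which the set
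$$\{i\in J:s\in T^i\text{ and }p\Vdash T^i[s]\subseteq\dot A\}\in V$$
has size $\aleph_2$. Then $A$ contains a cone of $T$ by (K3), and hence an uncountable branch by (K4). This contradiction proves the claim.

By Lemma \ref{l:cover}, every subtree of $A$ contains a cone of a piece of some $T^i$ with $i\in I$. There are only $\aleph_1$ such cones, and they are Suslin. So Corollary \ref{c:base} applies to $A$.
\end{proof}

\section{Closing remarks and open problems}

The models of Theorem \ref{C} contain Suslin trees, so by Theorem \ref{A} uniformization fails there on some Aronszajn trees. Our results do not decide the following.

\begin{prob}
Assume CH and $\Unif_\oo(T,\bC)$ for all Aronszajn trees $T$ and all $\bC$. Must every Aronszajn tree have a club antichain?
\end{prob}

The proof of Theorem \ref{t:wd} relativizes. If the weak diamond holds on a set $E\subseteq\omg$, then any tree satisfying $\cUnif_2(T,\bC)$ has an antichain meeting stationarily many levels in $E$. This suggests a notion of size between stationary and club.

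\begin{prob}
Assume CH and $\cUnif_2(T,\bC)$. Does $T$ have an antichain such that the weak diamond holds on the set of its heights?
\end{prob}

\end{document}
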